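\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent -- \emph{#1.}}

\begin{document}

\title{IS FRONSDAL'S EMBEDDING DETERMINED BY EINSTEIN'S EQUATIONS?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isometric immersions of the Schwarzschild space-time into flat spaces
of six dimensions, without assuming that the immersion has any symmetry. The
Gauss and Codazzi equations force every such immersion to be spherically
symmetric. We deduce that no nontrivial quotient of the Kruskal manifold can be
immersed in six dimensions, and that the Kruskal manifold itself requires exactly
one time direction. Our main result is that Fronsdal's embedding is nevertheless
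not unique. Every sufficiently small, compactly supported bending of the profile
of its Einstein--Rosen bridge extends to a smooth isometric immersion of the whole
Kruskal manifold, which returns exponentially to Fronsdal's shape at late times.
An infinite-dimensional family of these immersions are embeddings.
\end{abstract}

\section{Introduction}

Some basic questions about a black hole cannot be settled by measuring curvature.
Does it have two exterior regions or only one? Are its spheres of symmetry all
true spheres? The Kruskal manifold \cite{Kruskal}, the $\R P^3$ geon
\cite{Giulini} and the elliptic quotient \cite{Gibbons} give different answers,
although they solve the same field equations and are locally isometric.

An immersion in a flat space adds a second fundamental form to the metric, and one
may hope to read global information from it. Monte \cite{Monte} followed this idea
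for two particular six-dimensional immersions, those of Kasner \cite{Kasner} and
Fronsdal \cite{Fronsdal}. He recovered the Schwarzschild and Kruskal metrics from
the Gauss equation and compared the resulting topologies; see also \cite{MM}. To
know what this procedure says about the space-time itself, one must consider all
immersions.

Six is the least possible dimension. Paston and Sheykin \cite{PS} classified the
six-dimensional immersions that inherit the full symmetry $SO(3)\times\R$,
explicitly leaving the others aside. There are six types, and only Fronsdal's
covers the whole Kruskal manifold \cite{PS2}. We know of no other six-dimensional
embedding of that manifold in the literature. Recent global constructions for
charged and rotating black holes use more dimensions \cite{EP,MS}. For Riemannian
Einstein warped products of dimension at least five, Dajczer, Onti and Vlachos
\cite{DOV} proved a local rotational structure in codimension two. Vacuum
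space-times of type D in codimension two were studied locally in
\cite{Hodgkinson,VdB}.

Here we drop all symmetry assumptions on the immersion. Section 2 shows that
spherical symmetry is automatic. This is the four-dimensional Lorentzian
counterpart of the local result of \cite{DOV}, and we claim no priority for the
pointwise algebra in its proof. Section 3 derives restrictions on topology and
signature that hold for every immersion. Section 4 contains the main result:
invariance under time translations is not automatic, even for smooth embeddings of
the entire Kruskal manifold.

\section{Deriving Spherical Symmetry from Extrinsic Geometry}

We use the signature $(-+++)$ and write $\R^{p,q}$ for the flat space with $p$
time and $q$ space directions. All immersions are $C^\infty$. Let $(M,g)$ be
connected and locally Schwarzschild with mass $m\neq0$, so that locally
\begin{equation}
g=g_Q+r^2d\omega^2,\qquad g_Q=-F\,dt^2+F^{-1}dr^2,\qquad F=1-2m/r .
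\end{equation}
Here $d\omega^2$ is the metric of the unit sphere. For $m>0$ we continue $g_Q$ to
the Kruskal plane $Q$, and $\K=Q\times S^2$ is the Kruskal manifold.

Let $\mathcal H$ and $\mathcal V$ be the radial and angular tangent planes, and
put $\mu=m/r^3$. The curvature operator $\mathcal R$ equals $2\mu$ on
$\Lambda^2\mathcal H\oplus\Lambda^2\mathcal V$ and $-\mu$ on
$\mathcal H\wedge\mathcal V$. In particular $r$, $\mathcal H$ and $\mathcal V$ are
globally defined on $M$. Consider any isometric immersion $Y:M\to E$ into a
pseudo-Euclidean space of six dimensions, with second fundamental form $b$.

\step{The shape operators commute}
Let $A_1,A_2$ be the shape operators of an orthonormal normal frame with signs
$\epsilon_1,\epsilon_2$. If bivectors are viewed as skew-adjoint operators, the
Gauss equation is $\mathcal R(C)=\sum\epsilon_iA_iCA_i$. With
$a_i=\frac12\operatorname{tr}A_i$ and $B_i=A_i-a_i$, the vacuum equations become
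\[
\epsilon_1(a_1^2-B_1^2)+\epsilon_2(a_2^2-B_2^2)=0 .
\]
Thus $B_1^2$ commutes with $B_2$, and $B_2^2$ with $B_1$. Hence $C=[A_1,A_2]$
anticommutes with both $B_i$, and $A_iCA_i=(a_i^2-B_i^2)C$. Summing gives
$\mathcal R(C)=0$. This is Yakupov's identity \cite{Yakupov}, whose algebraic
nature was pointed out by Barnes \cite{Barnes}. As $\mathcal R$ is invertible,
$C=0$.

\step{The form $b$ splits}
The map $e\wedge e'\mapsto A_ie\wedge e'+e\wedge A_ie'$ now commutes with
$\mathcal R$, so it preserves the eigenspaces of $\mathcal R$. For a basis $e,e'$
of $\mathcal H$ this gives
$(A_ie)^{\mathcal V}\wedge e'+e\wedge(A_ie')^{\mathcal V}=0$, and both terms must
vanish. Therefore $b(\mathcal H,\mathcal V)=0$.

\step{The spheres are umbilical}
Write $b=g\,n_H+b_H$ on $\mathcal H$ and $b=g\,n_V+b_V$ on $\mathcal V$, where
$n_H,n_V$ are normal vectors and $b_H,b_V$ are trace-free. For
$P,P'\in\mathcal H$ and $Z,Z'\in\mathcal V$ the Gauss equation gives
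\[
\langle b(P,P'),b(Z,Z')\rangle=-\mu\,g(P,P')\,g(Z,Z').
\]
So $\langle n_H,n_V\rangle=-\mu\ne0$, the values of $b_H$ are orthogonal to $n_V$
and to the values of $b_V$, and the values of $b_V$ are orthogonal to $n_H$.
Suppose that $b_H$ and $b_V$ have nonzero values $n$ and $n'$ at some point. Then
$n'$ and $n_V$ both span the line $n^\perp$ of the normal plane. This gives
$\langle n_H,n_V\rangle=0$, a contradiction.

Thus $b_H=0$ on the open set where $b_V\neq0$, and there
$\langle n_H,n_H\rangle=2\mu$. Since $\mathcal H$ is totally geodesic, the Codazzi
equation for three radial vectors gives $\nabla^\perp_Pn_H=0$. But $\mu$ is not
constant on any open part of a radial surface, so that set is empty. We conclude
that $b_V=0$ and $\langle n_V,n_V\rangle=2\mu$ everywhere.

\step{Integration}
The field $\psi=Y_*\nabla r-r\,n_V$ is defined on all of $M$, and
$\langle\psi,\psi\rangle=F+2m/r=1$. In a product chart, for lifted fields $P$ and
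$Z$, we have $\nabla_PZ=(Pr/r)Z$, and so $P(ZY/r)=0$. Hence $Y=f+r\psi_0$, where
$f$ is independent of $\omega$ and $\psi_0$ depends only on $\omega$. The Gauss
formula along the spheres gives
\[
\operatorname{Hess}_{S^2}\psi_0=-\psi\,d\omega^2 .
\]
So $\psi$ depends only on $\omega$, and the Ricci identity on $S^2$ gives
$d\psi=d\psi_0$. Absorbing a constant multiple of $r$ in $f$, we may take
$\psi_0=\psi$. Then $\psi$ is the restriction of a linear map $\R^3\to E$, which
is isometric because $\langle\psi,\psi\rangle=1$. From
$Pr=\langle PY,\psi\rangle=\langle Pf,\psi\rangle+Pr$ we see that $df$ is
orthogonal to the image of this map. That image is locally constant, hence
constant on $M$. We have proved:

\begin{theorem}
After a translation, there is an orthogonal splitting $E=E'\oplus\R^3$ with
$\R^3$ Euclidean such that $Y=(f,r\omega)$. The map $\omega:M\to S^2$ is globally
defined, and agrees locally with the angular coordinate up to $O(3)$. The map $f$
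is constant along the spheres, and it is an isometric immersion of the metric
\begin{equation}\label{h}
h=g_Q-dr^2=-F\,dt^2+\frac{2m}{rF}\,dr^2 .
\end{equation}
\end{theorem}

Conversely, every isometric immersion $f$ of $h$ gives one of $g$ by this formula.

\section{Topological Properties from the Immersion}

Suppose that the leaves of $\mathcal V$ are compact, as they are when they are
orbits of $SO(3)$. The map $\omega$ is a covering on each leaf, hence a
diffeomorphism. Transport along the leaves then identifies $M$ with
$\omega^{-1}(\omega_0)\times S^2$.

Next let a group $\Gamma$ of isometries act freely and properly discontinuously on
$\K$, and suppose that $\K/\Gamma$ is immersed in $E$. By Theorem 1 the angular
coordinate of $\K$ is invariant under $\Gamma$. Every isometry preserves the
bifurcation sphere $\{dr=0\}$, on which that coordinate is injective. So $\Gamma$
fixes this sphere pointwise and must be trivial.

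\begin{theorem}
A connected locally Schwarzschild space-time whose angular leaves are compact can
be isometrically immersed in a flat six-dimensional space only if it is the
product of a surface and $S^2$. No nontrivial free quotient of $\K$ admits such an
immersion, in any signature. This excludes the $\R P^3$ geon and the elliptic
quotient.
\end{theorem}

We turn to the signature. For $m<0$ the metric (\ref{h}) is negative definite, so
$E$ has at least two time directions. For $m>0$ it is Lorentzian, so $E$ is
$\R^{1,5}$ or $\R^{2,4}$. From now on we take $m>0$, choose units with $4m=1$, and
put $x=\sqrt{2m/r}$. Then
\begin{equation}\label{hx}
h=-F\,dt^2+\frac{dx^2}{x^4F},\qquad F=1-x^2 .
\end{equation}
Infinity is at $x=0$, the horizon at $x=1$, and the singularity at $x=\infty$.

Suppose that $f$ immerses a region $\{x>x_0,\ |t-t_0|<\delta\}$, with $x_0>1$,
into $\R^{2,1}$. Let $w$ be its single spacelike component, so that $h\le dw^2$.
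Then $dw$ has a fixed sign on the connected set of spacelike vectors with $dt>0$.
Hence a piecewise smooth spacelike curve along which $t$ increases has length at
most the difference of $w$ between its endpoints.

Choose $x'>x_0$ with $\int_{x'}^\infty 2\,dx/(x^2|F|)<\delta/4$. We join the two
points $(t_0\mp\delta/2,x')$ as follows: go to $x=n$ along
$dt=2|dx|/(x^2|F|)$, continue along $x=n$, and return with the same slope. This
curve is spacelike, and its length exceeds $\frac\delta2\sqrt{n^2-1}$. Letting
$n\to\infty$ gives a contradiction. The argument is the finite-distance
obstruction of M\"uller and S\'anchez \cite{MuS}, applied to $-h$.

\begin{theorem}
The only flat six-dimensional space into which $\K$ can be isometrically immersed
is $\R^{1,5}$. No open part of the Schwarzschild space-time of negative mass can
be isometrically immersed in $\R^{1,5}$.
\end{theorem}

\section{Deriving New Embeddings from the Gauss--Codazzi Equations}

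By Theorems 1 and 3, it remains to study the isometric immersions
$f:(Q,h)\to\R^{1,2}$. Since $Q$ is simply connected, it suffices to find a
symmetric form $\II$ on $Q$ satisfying the Gauss and Codazzi equations. The
curvature of $h$ is $K=3x^4$. We put
\[
S=1+x^2+x^4,\qquad c=F\sqrt{S/3},\qquad W=\frac{x}{\sqrt S},\qquad
\kappa=\frac{W_x}{W}=\frac{1-x^4}{xS}.
\]
A bar denotes the quantities of Fronsdal's embedding. In the right exterior,
\begin{equation}
\bar f=\Big(\sqrt F\sinh t,\ \sqrt F\cosh t,\ -\!\int\!\frac{\sqrt S}{x^2}\,dx\Big),
\qquad \overline{\II}=-\sqrt3\,\big(c\,dt^2-c^{-1}dx^2\big).
\end{equation}
Let $\sigma$ be the primitive of $1/c$ for which $\sigma(0)=0$ and
$\sigma+\frac12\log|1-x|$ is analytic at $x=1$. The functions
\[
V=e^{t-\sigma},\qquad U=-e^{-t-\sigma}
\]
extend to global coordinates on $Q$, since $\bar f^0+\bar f^1=jV$ and
$\bar f^0-\bar f^1=jU$ with $j=\sqrt{|F|}\,e^\sigma$ positive and analytic. Their
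level sets are the asymptotic lines of $\bar f$. The product $UV=\Theta(x)$
increases from $-1$ to a finite limit, and $\Theta(1)=0$. On $V>0$ we also use the
chart $(T,x)$, where $T=t-\sigma=\log V$. In this chart
$\overline{\II}=-\sqrt3\,(c\,dT^2+2\,dT\,dx)$.

The profile of the bridge is the geodesic $\Sigma=\{U+V=0\}$. Let $e$ and $n$ be
its unit tangent and future unit normal in $Q$. Then $k=\II(e,e)$ and
$\tau=\II(e,n)$ are the curvature and torsion of $f(\Sigma)$. If $k\neq0$, the
Gauss equation fixes $\II(n,n)=(\tau^2-K)/k$. Fronsdal's values are
$\bar k=3x^4/\sqrt S$ and $\bar\tau=0$.

Fix $v_0<1$ and $J=\Sigma\cap\{|V|\le v_0\}$. We prescribe smooth $k$ and $\tau$,
with $k-\bar k$ and $\tau$ supported in $J$, and assume that
\begin{equation}\label{eps}
\ve=\|k-\bar k\|_{C^1}+\|\tau\|_{C^1}
\end{equation}
is small. We shall extend these data to all of $Q$. By time reflection it is
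enough to treat the future half $U+V\ge0$; the two halves join smoothly by local
uniqueness for the Cauchy problem. We fix $1<x_1<x_2<x_3$, with $x_3$ so close to
$1$ that $\Theta(x_3)<1/2$ and the conditions stated after (\ref{zeta}) hold.

\step{The equations}
Two transverse families of curves determine, up to sign, a form $\II$ that
satisfies the Gauss equation and has them as asymptotic lines. Let
$\Phi(\alpha,\beta)\in Q$ parametrize this net. Then $\II=2\rho\,d\alpha\,d\beta$
with $\rho^2=-K\det h$, and the Codazzi equations are
\[
(\log|\rho|)_\alpha=\Gamma^\alpha_{\alpha\alpha}-\Gamma^\beta_{\alpha\beta},\qquad
(\log|\rho|)_\beta=\Gamma^\beta_{\beta\beta}-\Gamma^\alpha_{\alpha\beta}.
\]
Eliminating $\rho$ gives Darboux's system \cite{Darboux,HH}
\begin{equation}\label{D}
\nabla_\alpha\Phi_\beta+\frac{x_\beta}{x}\,\Phi_\alpha+\frac{x_\alpha}{x}\,\Phi_\beta=0 ,
\end{equation}
which is invariant under separate reparametrizations of $\alpha$ and $\beta$. In
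the coordinates (\ref{hx}) it reads
\begin{equation}\label{Dtx}
x_{\alpha\beta}=x^5F\,t_\alpha t_\beta-\frac xF\,x_\alpha x_\beta,\qquad
t_{\alpha\beta}=\Big(\frac xF-\frac1x\Big)(t_\alpha x_\beta+t_\beta x_\alpha).
\end{equation}
For $x\ne1$, write the two asymptotic directions as $c\,dt=(1+\xi)\,dx$ and
$c\,dt=-(1+\eta)\,dx$. Differentiating each slope along the other family and using
(\ref{Dtx}), we obtain the equivalent system
\begin{equation}\label{R}
\begin{aligned}
\xi_x-\frac{1+\eta}{c}\,\xi_t&=\kappa(\eta-\xi)+\frac{3x^5}{1-x^6}(1+\eta)(2+\xi)\,\xi,\\
\eta_x+\frac{1+\xi}{c}\,\eta_t&=\kappa(\xi-\eta)+\frac{3x^5}{1-x^6}(1+\xi)(2+\eta)\,\eta .
\end{aligned}
\end{equation}
Fronsdal's solution is $\xi=\eta=0$.

We use the standard theory of semilinear systems such as (\ref{D})
\cite[Ch.~V]{CH}. Integration over characteristic triangles or rectangles turns
each problem below into a Volterra equation. On a compact domain containing these
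triangles or rectangles, that equation is smooth in the Banach space $C^2$, and
Picard iteration inverts its linearization. Solutions are unique. By the implicit
function theorem, all data close to those of a given smooth solution have a
solution on the same domain. It depends smoothly on the data in $C^2$, and it is
$C^\infty$ when the data are.

\step{The compact region}
The map $(V,U)=(\alpha,\beta)$ solves (\ref{D}). Keep its values on $\Sigma$, and
take $\Phi_\alpha,\Phi_\beta$ along the asymptotic directions defined by $k,\tau$.
These Cauchy data are unchanged outside $J$, so the solution is unchanged where
$\alpha\le-v_0$ or $\beta\le-v_0$. For $1<v_1<1/v_0$, the set
\[
\{\alpha+\beta\ge0,\quad -v_0\le\alpha,\beta\le v_1,\quad \alpha\beta\le\Theta(x_3)\}
\]
is compact in $Q$. The solution therefore exists on it, is $O(\ve)$-close to the
identity in $C^2$, and is a diffeomorphism onto its image.

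In $x\le x_2$ this leaves two disjoint wings, beyond the asymptotic lines
$\alpha=1$ and $\beta=1$. They are treated alike, and we consider the first.

\step{Reflection at infinity}
Put $y=xt$. Equations (\ref{Dtx}) become
\[
x_{\alpha\beta}=x\mathcal E,\qquad
y_{\alpha\beta}=y\mathcal E+\frac{x^2}{F}(t_\alpha x_\beta+t_\beta x_\alpha),\qquad
\mathcal E=Fx^4t_\alpha t_\beta-\frac{x_\alpha x_\beta}{F}.
\]
Since $x^2dt=x\,dy-y\,dx$, the coefficients are smooth across $x=0$. Infinity has
thus become a regular point of the system, the origin of the $(x,y)$ plane. The
same is true for $y=xT$, which we use from now on because it also crosses the
horizon. Time translations act by $y\mapsto y+T_0x$.

Let $\phi$ be smooth on $[0,x_2]$ with $\phi(0)=\phi'(0)=0$, and put
$\|\phi\|=\sup|\phi''|$. The line bounding our wing is such a graph $y=\phi(x)$,
with $\|\phi\|=O(\ve)$. With new parameters $0\le\alpha\le\beta\le x_2$, we solve
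(\ref{D}) subject to
\begin{equation}\label{bvp}
\Phi(0,\beta)=(\beta,\phi(\beta)),\qquad \Phi(\alpha,\alpha)=(0,0).
\end{equation}
The corresponding Volterra equation is
\[
\Phi(\alpha,\beta)=\Phi(0,\beta)-\Phi(0,\alpha)
+\int_0^\alpha\!\!\int_\alpha^\beta\Phi_{\alpha\beta}\,d\beta'\,d\alpha' ,
\]
with the integrand given by (\ref{D}). For $\phi=0$ the solution is Fronsdal's net:
$\bar T=2\sigma(\alpha)$ with $\alpha<1$, and $\bar x$ solves
$\partial\bar x/\partial\bar T=-c(\bar x)/2$ with initial value $\beta$. Given $L$,
let $\Omega_L$ be the compact domain where $\bar T\le L+1$ and $\bar x\le x_3$. It
contains the rectangles of integration. So for small $\|\phi\|$ the solution exists
on $\Omega_L$, and $\|\Phi-\bar\Phi\|_{C^2}\le C_L\|\phi\|$.

Both $x$ and $y$ vanish on $\alpha=\beta$. Dividing them by $\beta-\alpha$ shows
that $x>0$ for $\beta>\alpha$, and that $T=y/x$ is $C_L\|\phi\|$-close to $\bar T$
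in $C^1$. Hence the lines $\alpha=\mathrm{const}$ are disjoint graphs over $x$,
with $T$ increasing in $\alpha$. Each of them reaches $x=x_2$, because
$x_\alpha>0$ on $\beta=x_2$ and $x_3>x_2$. We obtain a regular net on the region of
$x\le x_2$ swept by these graphs. In the chart $(T,x)$, its directions differ from
Fronsdal's by at most $C_L\|\phi\|$.

\step{The linearized problem}
Let a dot denote the first variation of (\ref{bvp}) at $\phi=0$, regarded as a
function of $(T,x)$. The variation of the slope $dT/dx$ of the lines
$\alpha=\mathrm{const}$ is $\zeta=\dot\xi/c$. It is smooth up to $x=0$, and equals
$(\phi/x)'$ at $T=0$. The variation of $d^2y/dx^2$ along these lines is
$2\zeta+x\zeta_x$. We claim that there are constants $C,\gamma>0$, independent of
$L$, such that
\begin{equation}\label{lin}
|2\zeta+x\zeta_x|\le Ce^{-\gamma T}\|\phi\|\qquad\text{on }\Omega_L .
\end{equation}

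Put $u=(1-x^6)\dot\eta$ and $v=(1-x^6)\dot\xi=a\zeta$, where
$a=F^2S^{3/2}/\sqrt3$. The second family has slope $dx/dT=-c/(2+\eta)$, whose
variation $c\dot\eta/4$ is smooth. So $u$ is smooth at both $x=0$ and $x=1$.
Linearizing (\ref{R}) and passing to $(T,x)$ gives
\begin{equation}\label{uv}
u_x=\kappa(v-u),\qquad 2v_T=c\,v_x+c\kappa(v-u).
\end{equation}
As $W(0)=0$, the first equation gives $u=W^{-1}\int_0^xvW_x\,dx$.

First consider $0\le x\le1$, where $W$ increases, and let a prime denote $d/dW$.
Define
\[
H=\frac{(W^2v)'}{W}=2v+\frac{Wv_x}{W_x},\qquad \chi=u+v=\frac1W\int_0^xHW_x\,dx .
\]
The function $H$ is smooth, since $v$ has a double zero at $x=1$ and $W_x$ a simple
one. Also $|H(0,x)|\le C\|\phi\|$. With $q=cW_x=F^2(1+x^2)/(\sqrt3\,S)$, equations
(\ref{uv}) give $2v_T=q\chi'$, while $\chi'=(H-\chi)/W$. Hence
$2H_T=\big(Wq(H-\chi)\big)'/W=qH'+q'(H-\chi)$, that is,
\begin{equation}\label{H}
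2H_T-cH_x=\lambda\,(\chi-H),\qquad
\lambda=-q'=\sqrt{\frac S3}\left(4x+\frac{2x^3(2+x^2)F}{(1+x^2)S}\right).
\end{equation}
Here $\lambda$ is bounded, and positive on $(0,1]$, and $\chi$ is an average of
$H$. The characteristics satisfy $dx/dT=-c/2$, so going backwards they stay in
$[0,1]$ and move towards $1$. Constants solve (\ref{H}), and iteration along
characteristics shows that (\ref{H}) preserves nonnegativity. (Radial averages on
ingoing or outgoing characteristics are familiar from \cite{Chr}; they were used to
prove decay of waves in \cite{CAN}.)

We now apply Doeblin's argument. Let $H\ge0$ solve (\ref{H}), and put
$I=\int_{1/4}^{1/2}H(0,x)\,dx$. Choose $T_0>0$ so that the characteristics from
$[\frac14,\frac12]$ stay in $[\frac18,\frac12]$ for $T\le T_0$. Along
characteristics $H$ decreases at a bounded exponential rate at worst. Thus, with
positive constants $\delta_i$, we have $\chi\ge\delta_1I$ on
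$[0,T_0]\times[\frac12,1]$. Equation (\ref{H}) then gives $H(T_0,x)\ge\delta_2I$ on
$[\frac12,1]$. At $T_*=T_0+2\sigma(\frac12)$ it follows that $H\ge\delta_3I$ on all
of $[0,1]$. For a general solution, apply this to $H-\min H(0,\cdot)$ and to
$\max H(0,\cdot)-H$, and add:
\[
\operatorname{osc}H(T_*,\cdot)\le(1-\delta_3/4)\operatorname{osc}H(0,\cdot).
\]
So the oscillation decays exponentially. For our solution,
$\int_0^1HWW_x\,dx=[W^2v]_0^1=0$, so $H$ has a zero at every time. Therefore
$|H|\le Ce^{-\gamma T}\|\phi\|$, and we may take $\gamma<1$. The identities
\[
W^2v=\int_0^xHWW_x\,dx=-\int_x^1HWW_x\,dx
\]
give $|v|\le C(1-x)^2\sup|H|$. Hence $\zeta$ and $u$ have the same exponential bound
on $[0,1]$. By the definition of $H$, so does $x\zeta_x$ on $[0,2-x_3]$.

It remains to consider $|x-1|\le x_3-1$. There (\ref{uv}) reads
\begin{equation}\label{zeta}
2\zeta_T-c\,\zeta_x=p\,\zeta-\frac{1+x^2}{xS^2}\,u,\qquad p=c\,(a_x/a+\kappa).
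\end{equation}
The function $p$ is smooth, $p(1)=-4$ and $c_x(1)=-2$. We take $x_3$ so close to $1$
that $p\le-3$ and $p+c_x\le-3$ on this interval. Let
$M(T)=\sup_{x\ge1}|\zeta(T,x)|$. For $x\ge1$ the integral formula for $u$ gives
$|u|\le Ce^{-\gamma T}\|\phi\|+C(x_3-1)M(T)$. So, for $x_3$ close to $1$, the last
term of (\ref{zeta}) is bounded by $Ce^{-\gamma T}\|\phi\|+M(T)$. Backward
characteristics again move towards $x=1$, and therefore
\[
M(T)\le e^{-3T/2}M(0)+\frac12\int_0^Te^{-3(T-s)/2}
\big(Ce^{-\gamma s}\|\phi\|+M(s)\big)\,ds .
\]
Gronwall's inequality gives $M(T)\le Ce^{-\gamma T}\|\phi\|$. Finally,
differentiate (\ref{zeta}) in $x$. The coefficient of $\zeta_x$ is $p+c_x\le-3$, and
by (\ref{uv}) the remaining terms are bounded by $C(|\zeta|+|u|)$. So $\zeta_x$ has
the same bound on this interval, and (\ref{lin}) is proved.

\step{Iteration}
Take the line $\alpha=\mathrm{const}$ with $\bar T=L$. After a time translation
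close to $-L$, it is a graph $y=\phi_1(x)$ over $[0,x_2]$ with
$\phi_1(0)=\phi_1'(0)=0$. Along it,
\[
\phi_1''=\frac{y_{\beta\beta}x_\beta-x_{\beta\beta}y_\beta}{x_\beta^3}.
\]
As a continuous function of $\beta$, the right side depends smoothly on
$\phi\in C^2$, and it vanishes for $\phi=0$. The supremum norm does not depend on
the parametrization, so no derivative is lost. By (\ref{lin}),
\[
\|\phi_1\|\le Ce^{-\gamma L}\|\phi\|+C_L\|\phi\|^2 .
\]
Fix $L\ge2$ with $Ce^{-\gamma L}\le1/4$. For small $\ve$ we get
$\|\phi_1\|\le\frac12\|\phi\|$, and the construction can be repeated indefinitely.

Each net extends slightly past the curve at which the next one starts. After
reparametrization it solves the next problem (\ref{bvp}) there. This includes the
net of the compact region, which is Fronsdal's near infinity. By uniqueness the
pieces join smoothly. Each step advances $T$ by at least $L-1$, so they cover the
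wing in $x<x_2$. With a new $\gamma>0$, their components in the chart $(T,x)$
satisfy
\begin{equation}\label{decay}
|\II-\overline{\II}|\le C\ve\,e^{-\gamma T}\qquad(T\ge0,\ 0<x\le x_1).
\end{equation}

\step{The approach to the singularity}
We now have $|\xi|,|\eta|<\ve_1$ on the whole line $x=x_1$, with
$\ve_1=C\ve\le1/20$. We solve (\ref{R}) with $x$ as the evolution variable, working
in compact trapezoids of determinacy. For $x>1$ we have $|\kappa|<1/x$ and
$3x^5/(1-x^6)<-3/x$. Where $|\eta|\le|\xi|\le1/20$ and $\xi\neq0$, the derivative of
$|\xi|$ along its characteristic is thus at most
\[
\Big(2-3\cdot\frac{19}{20}\cdot\frac{39}{20}\Big)\frac{|\xi|}{x}<-\frac72\,\frac{|\xi|}{x}.
\]
The same holds with $\xi$ and $\eta$ exchanged. Considering a first point of
equality, we conclude that
\begin{equation}\label{int}
|\xi|,\ |\eta|<\ve_1\,(x_1/x)^{7/2}
\end{equation}
as long as the solution exists.

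The derivatives cannot blow up, by the linear degeneracy of the system, as in
\cite{RS}. Indeed, differentiate $(2+\xi+\eta)\xi_t$ and $(2+\xi+\eta)\eta_t$ along
the characteristics of $\xi$ and $\eta$ respectively. The terms in $\xi_t\eta_t$
cancel, leaving a linear system whose coefficients are bounded on bounded intervals
of $x$. So the smooth solution exists for all $x\ge x_1$. We have obtained a smooth
net on all of $Q$. It defines $\II$, whose sign we fix by $k$, and hence an
isometric immersion $f$.

\step{Injectivity}
Assume now that $\tau=0$ and $k\le\bar k$. To show that $Y=(f,r\omega)$ is
injective, we must show that $f$ is injective on each level set of $x$. Write
$df=R\,d\bar f$ with $R:Q\to SO(1,2)$, and normalize so that $f=\bar f$ and $R=1$
at $U=V=0$. Let $X^0,X^1,X^2$ be the coordinates of $\R^{1,2}$, and let $B(t)$ be
the boost with $\bar f(t,x)=B(t)\bar f(0,x)$.

Put $\Delta=\II-\overline{\II}$. By the Gauss formula, $R^{-1}dR$ is linear in
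$\Delta$. In particular, $R^{-1}R_x$ is the cross product with
$\pm x^2(\Delta_{xx}\bar f_t-\Delta_{xt}\bar f_x)$. From
\[
\II=-\frac{2\sqrt3}{(2+\xi+\eta)\,c}\,\big(c\,dt-(1+\xi)dx\big)\big(c\,dt+(1+\eta)dx\big)
\]
we see that $\Delta_{xt}$ and $c\Delta_{xx}$ are $O(|\xi|+|\eta|)$. So the Euclidean
norm of $B(-t)R^{-1}R_xB(t)$ is $O(\ve)$ for $x\le\frac12$, and by (\ref{int}) it is
$O(\ve x^{-3/2})$ for $x\ge x_1$. Both bounds are integrable in $x$, and $T-t$ is
bounded in both ranges. For $\frac12\le x\le x_1$ we use (\ref{decay}) and the
estimate in the compact region. Integration gives:

\smallskip
\noindent a) For any fixed $T_1$, we have $R=1+O(\ve)$ on
$D=\{|U|,|V|\le e^{T_1}\}$.

\noindent b) For $T\ge0$ and uniformly in $x$, we have
$RB(T)=\Lambda(T)(1+O(\ve))$. Here $\Lambda(T)$ is the value of $RB(T)$ on $x=1$,
and $\Lambda^{-1}\Lambda_T=B'(0)+O(\ve)$.
\smallskip

The covector $\theta(T)=dX^1\circ\Lambda(T)$ solves
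$\theta_T=\theta\circ(B'(0)+O(\ve))$. The eigenvalues of $B'(0)$ are $1,0,-1$, and
the expanding covector is $dX^0+dX^1$. For small $\ve$, a given narrow cone around
this covector is therefore invariant, and solutions in it grow exponentially. By
a), $\theta(T_1)$ lies in the cone if we first take $T_1\ge1$ large and then $\ve$
small. The vector $w=B(-T)\bar f_t$ has
\[
w^0+w^1=j,\qquad w^0-w^1=-j\,\Theta,\qquad w^2=0,
\]
and $\Theta$ is bounded. So b) shows that $f^1_t>0$ for $T\ge T_1$. By reflection
the same holds for $U\ge e^{T_1}$, where $\partial_t$ always means the Killing field
$V\partial_V-U\partial_U$. In $D$, statement a) gives
\begin{equation}\label{ft}
f^1_t=\bar f^0+O(\ve)\,(|\bar f^0|+|\bar f^1|).
\end{equation}

Since $\tau=0$, the curve $f(\Sigma)$ lies in the plane $X^0=0$. So $f^0$ is
positive to the future of $\Sigma$ and negative to its past. In the closed future
interior, $|\bar f^1|\le\bar f^0$, and hence $f^1_t>0$ there except at $U=V=0$. The
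past interior is similar. This proves injectivity on each level $x\ge1$.

A level $x<1$ consists of two timelike curves, and $f$ is injective on each. Since
$0<k\le\bar k$, the tangent of $f(\Sigma)$ turns from the throat by no more than
Fronsdal's does, and that angle is less than
$\int_0^13x^2(1-x^6)^{-1/2}dx=\pi/2$. Thus $f^1\ge\sqrt F$ on the right half of
$\Sigma$. In the right exterior, (\ref{ft}) gives $f^1_t\ge-C\ve\sqrt F$ for
$0\le t\le1$, and we have $f^1_t>0$ for $t\ge1$. So $f^1>0$ there for $t\ge0$, and
by time reflection for all $t$. In the same way $f^1<0$ in the left exterior. The
two curves have disjoint images, and $Y$ is injective.

Finally, the growth of $\theta$ shows that $|f^1|\to\infty$ when
$|U|+|V|\to\infty$ with $x$ in a compact subset of $(0,\infty)$. As $Y$ determines
$x$ continuously, $Y$ is a homeomorphism onto its image.

\medskip
The splitting in Theorem 1 is canonical, so $Y$ determines $\pm\II$, and different
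pairs $(k,\tau)$ give maps not related by an ambient isometry. If $Y$ is
equivariant under time translations, then $\II$ is invariant, and (\ref{decay})
forces $\II=\overline{\II}$ in both exteriors. We collect these results.

\begin{theorem}
For every compact interval $J\subset\Sigma$ there is $\ve_0>0$ with the following
property. Let $k-\bar k$ and $\tau$ be smooth and supported in $J$, with
$\ve<\ve_0$ in {\rm(\ref{eps})}. Then there is a smooth isometric immersion
$Y=(f,r\omega)$ of the whole Kruskal manifold into $\R^{1,5}$ such that $f(\Sigma)$
has curvature $k$ and torsion $\tau$. Moreover:

\noindent{\rm a)} It satisfies {\rm(\ref{decay})}, and the corresponding estimates
in the past and in the other exterior.

\noindent{\rm b)} Different pairs $(k,\tau)$ give non-congruent maps, and only
$(\bar k,0)$ gives one that is equivariant under time translations.

\noindent{\rm c)} If $\tau=0$ and $k\le\bar k$, then $Y$ is an embedding.
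\end{theorem}

The isometry group of $\K$ has finite dimension, so the family of embeddings in c)
remains infinite-dimensional modulo isometries. Some hypothesis is needed in c).
Suppose that $\tau=0$ and that $k\ge\bar k$ is even and different from $\bar k$.
Then each half of $f(\Sigma)$ turns by slightly more than $\pi/2$, and the two
halves cross on the axis of symmetry at equal values of $r$. The two exterior
regions then intersect in $\R^{1,5}$.

We end with a condition that does single out Fronsdal's embedding. Suppose that an
immersion of $\K$ sends the generators of both horizons to straight lines, as
Fronsdal's does. Then the axes $U=0$ and $V=0$ are asymptotic lines of $f$, one from
each family. Every point of $Q$ off the axes is a corner of a compact $(U,V)$
rectangle with two sides on the axes. Divide this rectangle into cells so small
that each lies well inside a product chart for the asymptotic net of $f$. A
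solution of (\ref{D}) on a cell is determined by its values on two adjacent sides.
By induction over the cells, the net of $f$ is that of $\bar f$, and so
$\II=\pm\overline{\II}$.

\begin{theorem}
Up to ambient isometries, Fronsdal's embedding is the only isometric immersion of
$\K$ into a flat six-dimensional space that sends all horizon generators to
straight lines.
\end{theorem}

\section{Conclusion}

We began with an arbitrary six-dimensional immersion of a locally Schwarzschild
space-time and found that it must be spherically symmetric. The existence of such an
immersion is therefore a real topological condition. It selects the Kruskal manifold
among all its free quotients, and for that manifold it also fixes the ambient
signature. These conclusions do not depend on a choice between Kasner's and
Fronsdal's coordinates.

The shape of the immersion is not fixed. Two free functions on the bridge produce
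global immersions with exactly the same metric. Infinitely many are embeddings, while
others intersect themselves. Any physical meaning given to the extrinsic curvature
thus requires a further condition, such as the straightness of the horizon
generators. We have not classified all global immersions, nor shown that the data on
the bridge determine the immersion without the reflecting condition at infinity.
Whether every global immersion approaches Fronsdal's at late times remains open.

\end{document}
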